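\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\ba}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\fU}{\mathsf{U}}
\newcommand{\Forg}{\mathsf{Forg}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\forg}{\mathsf{forg}}
\newcommand{\sfinf}{\mathsf{inf}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
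\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Singularities of moduli spaces on Enriques categories]{On the Singularities of Moduli Spaces on Enriques Categories of Fano Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article studies the singularities of the moduli spaces of semistable objects on the Kuznetsov component of a quartic double solid or a Gushel--Mukai threefold, for every smooth threefold and every numerical class. From dimension six on, all of these spaces are projective with terminal Gorenstein singularities, and the bound is optimal. For the two families over K3 surfaces, the components of the singular stable locus are classified by a lattice condition. As applications, we show that from dimension six on the moduli spaces are good minimal models whose general Abel--Jacobi fibers have Kodaira dimension zero, and that a quartic double solid is determined by the birational type of any one of them.
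\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $X$ be a smooth quartic double solid or Gushel--Mukai threefold. Its Kuznetsov component $\cE$ is an Enriques category: the Serre functor is $\fU[2]$ for an involution $\fU$. The equivariant category $\cD=\cE^{\fU}$ is a K3 category with a residual involution $\Pi$. For quartic double solids and special Gushel--Mukai threefolds one has $\cD=\Db(S)$, where $S$ is the branch K3 surface.

Fix a $\fU$-fixed stability condition $\sigma$ on $\cE$, and write $\lambda^2=-\chi(\lambda,\lambda)$ for a numerical class $\lambda\neq0$. This number is a sum of two squares. Perry, Pertusi and Zhao \cite{PPZ26} proved that the moduli space $M_\sigma(\lambda)$ is non-empty, that it is smooth at the stable objects not fixed by $\fU$, and that the fixed objects come from moduli spaces on $\cD$. They asked about its singularities and its map to the intermediate Jacobian.

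Liu \cite{Liu24} made this correspondence explicit for several classes with $\lambda^2\leq4$. In particular, on a generic quartic double solid the singular locus of $M^{\st}_\sigma(2\mu_1)$ consists of a point and a fourfold, and on any quartic double solid that of $M_\sigma(\mu_2)$ consists of $S$ and finitely many points \cite[Theorems 1.3 and 1.4]{Liu24}. Here $\mu_1,\mu_2$ is the usual basis, with $\mu_1^2=\mu_1\cdot\mu_2=1$ and $\mu_2^2=2$.

We extend these two theorems to all classes and all threefolds, and we determine the type of the singularities as well as their position.

\subsection{The singularities}
The main result is the following.

\begin{theorem}[Subsection \ref{ss-small} and Section \ref{S-terminal}]\label{T-main}
Consider a smooth quartic double solid or Gushel--Mukai threefold $X$ and a class $\lambda\neq0$. Then $M_\sigma(\lambda)$ is reduced of pure dimension $\lambda^2+1$, and the following statements hold.
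\begin{enumerate}
\item If $\lambda^2\geq5$, it is projective with terminal Gorenstein singularities. It has no crepant resolution unless it is smooth, and it is locally factorial when $\lambda$ is primitive.
\item If $\lambda^2=4$, it is not normal.
\item If $\lambda^2=2$, it has at worst nodes and double normal crossings. Normal crossings occur for every quartic double solid and for no special Gushel--Mukai threefold.
\item If $\lambda^2=1$, it has at worst nodes.
\end{enumerate}
\end{theorem}

Thus the singularities in codimension one found in \cite{Liu24} occur only in the lowest dimensions.

To describe the singular locus, let $\sigma_\cD$ be the induced stability condition on $\cD$. Let $\tau$ and $\forg$ be the maps on numerical classes induced by $\Pi$ and by the forgetful functor $\Forg\colon\cD\to\cE$. Denote by $\Lambda^+$ the semigroup generated by the Mukai vectors $u$ such that $u^2\geq-2$ and $\forg(u)\in\bq_{>0}\lambda$. We call $w\in\Lambda^+$ \emph{$2$-connected} if $\langle w',w''\rangle\geq2$ whenever $w=w'+w''$ with $w',w''\in\Lambda^+$.

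\begin{theorem}[Section \ref{S-loci}]\label{T-locus}
Consider $X$ and $\lambda$ as above.
\begin{enumerate}
\item A stable object $E$ is a singular point of $M_\sigma(\lambda)$ if and only if $E\cong\Forg(F)$ for some $F\in\cD$. If $F$ has class $w$, then \'etale locally at $E$ the moduli space is
$$\ba^{w^2+2}\times\{x_1^2+\dots+x_m^2=0\},\qquad m=\lambda^2-w^2.$$
\item Suppose that $\cD=\Db(S)$. Then the connected components of the singular locus of $M^{\st}_\sigma(\lambda)$ correspond bijectively to the sets $\{w,\tau w\}$ with $w$ $2$-connected and $\forg(w)=\lambda$. The component is $M^{\st}_{\sigma_\cD}(w)$ if $w\neq\tau w$. Otherwise it is the quotient by $\Pi$ of the non-fixed locus in $M^{\st}_{\sigma_\cD}(w)$.
\item If $\lambda^2\geq5$, every strictly semistable point is singular.
\end{enumerate}
\end{theorem}

\subsection{The birational geometry}
Let $(J(X),\Theta)$ be the intermediate Jacobian of $X$, a principally polarized abelian variety of dimension $10$. For $\lambda^2\geq5$ the second Chern class defines an Abel--Jacobi map $\AJ\colon M_\sigma(\lambda)\to J(X)$.

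\begin{theorem}[Subsection \ref{ss-canonical}]\label{T-canonical}
Suppose that $\lambda^2\geq5$. Then the canonical divisor of $M_\sigma(\lambda)$ is semiample and numerically equivalent to $2\AJ^*\Theta$. On each component of $M_\sigma(\lambda)$, a general non-empty fiber of $\AJ$ has terminal singularities and torsion canonical class. In particular, such a fiber has Kodaira dimension zero.
\end{theorem}

This answers \cite[Question 8.11]{LLPZ24} for all classes with $\lambda^2\geq5$. Since the moduli spaces are terminal with nef canonical class, that class is a birational invariant, and one can read the polarization of $J(X)$ from it.

\begin{theorem}[Subsection \ref{ss-torelli}]\label{T-torelli}
Consider smooth quartic double solids $X,X'$ and classes $\lambda,\lambda'$ of square at least $5$ on their Kuznetsov components. If $M_\sigma(\lambda)$ and $M_{\sigma'}(\lambda')$ are birational, then $X\cong X'$.
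\end{theorem}

For comparison, the isomorphism class of the three-dimensional space $M_\sigma(\mu_2)$ recovers a general quartic double solid by \cite{APR22}.

\subsection{Related work and methods}
For Enriques surfaces, the singularities of the stable locus were studied by Yamada \cite{Yam13} and Nuer \cite[Section 8]{Nu16}. Subsection \ref{ss-stable} follows their use of the rank of the quadratic obstruction. The dimension estimate in Subsection \ref{ss-semistable} adapts a filtration of Crawley-Boevey \cite{CB03}; estimates of this kind on Enriques surfaces are in \cite{Yos18}. The local models come from the formality theorem of Chen, Pertusi and Zhao \cite{CPZ24}, and factoriality is used to exclude crepant resolutions as in \cite{KLS06}.

The main difficulty lies at the strictly semistable points. For instance, on every special Gushel--Mukai threefold one meets the variety of triples of $n\times n$ matrices with $x_1^2+x_2^2+x_3^2=0$, up to conjugation, for every $n$. Like Budur \cite{Bud21} for quiver moment maps, we reduce to the most degenerate point of a local model. We then work on the quotient and do not estimate jet schemes. The quotient is a cone, and its canonical form has weight at least $s(s-1)$ at an object with $s$ stable factors. Positivity of the weight gives canonical singularities, as in the criterion of Flenner and Watanabe for graded rings. To obtain terminal singularities, we show that every log discrepancy at the vertex is at least the weight divided by $s$.

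We do not decide whether $M_\sigma(\lambda)$ is Zariski locally $\bq$-factorial for non-primitive $\lambda$, and our minimal models are not required to be $\bq$-factorial.

\subsection{Conventions and organization}
We work over $\bc$. Moduli spaces are taken with a fixed phase. Their connectedness is never used, and a birational map means an isomorphism of dense open subsets. For singularities we follow \cite{KM98}.

Section \ref{S-prelim} collects the known results that we need. Section \ref{S-loci} determines the singular loci, and Section \ref{S-terminal} proves that the singularities are terminal. Section \ref{S-birational} contains the applications.

\section{The Enriques categories and their moduli spaces}\label{S-prelim}

\subsection{Generalities}\label{ss-general}
The following facts can be found in \cite{PPZ26}, and for the two families over K3 surfaces also in \cite{Liu24}.

The involution $\fU$ acts trivially on the numerical Grothendieck group $N(\cE)$. The form $\lambda\cdot\lambda'=-\chi(\lambda,\lambda')$ makes $N(\cE)$ the standard Euclidean lattice $\bz^2$. The $\fU$-fixed stability conditions form one $\widetilde{\GL}{}^+(2,\br)$-orbit. For each $\lambda\neq0$, the stack $\fM_\sigma(\lambda)$ is non-empty and of finite type, with a proper good moduli space $M_\sigma(\lambda)$.

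By non-emptiness and the support property, the central charge is injective on $N(\cE)_\br$. So semistable objects of the same phase have positively proportional classes. For two such objects Serre duality gives
\begin{equation}\label{E-ext}
\ext^1(A,B)-\hom(A,B)=[A]\cdot[B]+\ext^2(A,B),\qquad \ext^2(A,B)=\hom(\fU B,A).
\end{equation}
If $A$ and $B$ are stable, all of these numbers are symmetric in $A$ and $B$.

The functor $\Forg$ and the inflation functor $\Inf\colon\cE\to\cD$ are adjoint on both sides and preserve semistability. They satisfy
$$\Forg\circ\Inf\cong\mathrm{id}\oplus\fU\quad\text{and}\quad\Inf\circ\Forg\cong\mathrm{id}\oplus\Pi.$$
Each of them sends non-fixed stable objects to fixed stable objects, and each fixed stable object has exactly two preimages, which are exchanged by the involution.

The Mukai pairing on $N(\cD)$ is even and non-degenerate with two positive directions, and $\langle w,\sfinf(\lambda)\rangle=\forg(w)\cdot\lambda$. Hence the kernel of $\forg$ is negative definite. The stability condition $\sigma_\cD$ lies in the distinguished component of the stability manifold. Therefore every $w\neq0$ with $w^2\geq-2$ is the class of a semistable object, by \cite{BM14a,PPZ22} and closedness of semistability. In particular, the kernel of $\forg$ contains no vector of square $-2$.

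\subsection{The local models}\label{ss-local}
Let $E=\bigoplus_iA_i\otimes V_i$ be a polystable object of class $\lambda$, where the $A_i$ are distinct stable objects. Put
$$G=\Aut(E)=\prod_i\GL(V_i),\qquad R=\Ext^1(E,E)=\bigoplus_{i,j}\Ext^1(A_i,A_j)\otimes\Hom(V_i,V_j).$$
Let $Q\subset R$ be the subscheme defined by $x\circ x=0$ in $\Ext^2(E,E)$, and let $C=Q\git G$. We also put
$$g=\dim G,\qquad r=\ext^2(E,E),\qquad s=\sum_i\dim V_i,$$
so that $\dim R=\lambda^2+g+r$.

The space $R$ is a space of quiver representations of total dimension $s$. By \cite{LBP90}, its closed orbits are the semisimple representations, and its ring of invariants is generated by the traces along oriented cycles.

\begin{proposition}\label{P-local}
There are an affine $G$-scheme $W$ with a fixed point and pointed morphisms
$$([Q/G],0)\longleftarrow[W/G]\longrightarrow(\fM_\sigma(\lambda),E)$$
which are base changes of \'etale morphisms $C\leftarrow W\git G\to M_\sigma(\lambda)$. The same holds for polystable objects of $\Db(S)$.

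\begin{proof}
The differential graded Lie algebra $\RHom(E,E)$ is formal by \cite[Theorem 1.1 and Corollary 1.3]{CPZ24}. So the hull of the deformation functor is the completion of $Q$ at $0$. To make this identification equivariant, average the Euler derivation of the hull over $G$. The result is an invariant derivation acting as the identity on the cotangent space. Its eigenspaces identify the hull equivariantly with the completion of its tangent cone $Q$. One concludes by equivariant Artin approximation and Luna's fundamental lemma \cite[Section 4]{AHR20}.
\end{proof}
\end{proposition}

Under this correspondence, stable objects are simple representations.

\section{The singular loci}\label{S-loci}
In this section we prove Theorem \ref{T-locus} and settle the classes with $\lambda^2\leq4$. We first treat stable points and then strictly semistable ones.

\subsection{At the stable points}\label{ss-stable}
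A stable object that is not fixed by $\fU$ has $\Ext^2=0$. So it is a smooth point, at which $M_\sigma(\lambda)$ has dimension $\lambda^2+1$. The next statement completes the proof of Theorem \ref{T-locus}(1).

\begin{proposition}\label{P-stable}
Consider a stable object $E=\Forg(F)$ of class $\lambda$, where $F$ has class $w$. Then $x\mapsto x\circ x$ is a quadratic form on $\Ext^1(E,E)$ of rank $m=\lambda^2-w^2$, whose radical has dimension $w^2+2$. One always has $m\geq2$. If $\lambda^2\geq5$, then $m\geq4$, and equality forces $\lambda^2=8$.

\begin{proof}
The linearization $F$ defines an involution $x\mapsto x^*$ of the algebra $\Ext^*(E,E)$. Its invariant part is $\Ext^*(F,F)$ and its anti-invariant part is $\Ext^*(F,\Pi F)$. The line $\Ext^2(E,E)$ is invariant, so the two parts of $\Ext^1(E,E)$ are orthogonal for the Yoneda pairing.

Since the Serre functor is $\fU[2]$, this pairing is perfect and satisfies $x\circ y=-y^*\circ x$. Thus it is alternating on $\Ext^1(F,F)$, and symmetric and non-degenerate on $\Ext^1(F,\Pi F)$. As $F$ and $\Pi F$ are distinct stable objects of the same phase, these spaces have dimensions $w^2+2$ and $m=\langle w,\tau w\rangle$. The dimensions add up to $\lambda^2+2$, which gives the first assertion.

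The vector $w-\tau w$ lies in the kernel of $\forg$ and has square $2(w^2-m)$. Hence $m\geq w^2$ and $m\neq w^2+1$. Recall that $w^2$ is even and $w^2+m=\lambda^2\geq1$. If $m\leq1$, then $(w^2,m)=(0,1)$, which is excluded. If $m\leq4$ and $\lambda^2\geq5$, then $(w^2,m)$ is $(2,3)$, $(2,4)$ or $(4,4)$. The first pair is excluded as before, and the second because $6$ is not a sum of two squares.
\end{proof}
\end{proposition}

In particular, $M^{\st}_\sigma(\lambda)$ has dimension $\lambda^2+1$ at each of its points, and the fixed objects have codimension $m-1$ near $E$.

\subsection{At the strictly semistable points}\label{ss-semistable}

\begin{proposition}\label{P-dimension}
The strictly semistable locus in the stack $\fM_\sigma(\lambda)$ has dimension at most $\lambda^2-1$, and at most $\lambda^2-2$ if $\lambda^2\neq4$.

\begin{proof}
Given a semistable object $E$, we build a filtration $0=E_0\subset\dots\subset E_l=E$ by semistable objects of the same phase, with
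$$E_j/E_{j-1}=A_j^{\oplus n_j},\qquad A_j\text{ stable},\qquad n_j=\hom(A_j,E/E_{j-1})>0.$$
Whenever $\Hom(\fU A_j,E/E_j)\neq0$, we choose $A_{j+1}=\fU A_j$ and call $j$ \emph{linked}. Then $\ext^2(E/E_j,E_j/E_{j-1})$ is $n_jn_{j+1}$ if $j$ is linked, and zero otherwise.

Fix the classes $\lambda_j=[A_j]$, the numbers $n_j$ and the set of linked indices. There are finitely many choices. The links divide $1,\dots,l$ into chains $c$ of consecutive indices. The objects in a chain have a common class $\lambda_c$ and are determined by the first one, so they depend on at most $\lambda_c^2+1$ parameters.

The stack of extensions of $E''$ by $E'$ has dimension $\ext^1(E'',E')-\hom(E'',E')$, and forgetting a filtration is a representable morphism. So by \eqref{E-ext} the objects of the given type form a locus of dimension at most
$$\sum_{i<j}n_in_j\,\lambda_i\cdot\lambda_j+\sum_{j\text{ linked}}n_jn_{j+1}-\sum_jn_j^2+\sum_c(\lambda_c^2+1).$$
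For a chain $p,\dots,q$ one has
$$\sum_{j=p}^qn_j^2-\sum_{j=p}^{q-1}n_jn_{j+1}=\frac12\Bigl(n_p^2+n_q^2+\sum_{j=p}^{q-1}(n_j-n_{j+1})^2\Bigr)\geq1.$$
Since $\lambda=\sum n_j\lambda_j$, the dimension is therefore at most $\lambda^2-\delta$, where
$$\delta=\sum_{i<j}n_in_j\,\lambda_i\cdot\lambda_j+\sum_j(n_j^2-1)\lambda_j^2.$$
If $E$ is not stable, then $\delta\geq1$. Equality requires $l=2$, $n_1=n_2=1$ and $\lambda_1\cdot\lambda_2=1$. As $\lambda_1$ and $\lambda_2$ are proportional, this means $\lambda^2=4$.
\end{proof}
\end{proposition}

In a local model, let $Q^\circ\subset Q$ be the open set of smooth points that are simple representations. Near the origin it corresponds to the stable objects not fixed by $\fU$.

\begin{corollary}\label{C-lci}
The cone $Q$ is a reduced complete intersection of $r$ quadrics, and $Q^\circ$ is dense in it. If $\lambda^2\geq5$, then $Q\setminus Q^\circ$ has codimension at least $2$ and $Q$ is normal. Consequently $M_\sigma(\lambda)$ is reduced of pure dimension $\lambda^2+1$, and the non-fixed stable objects are dense in it.

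\begin{proof}
Every component of $Q$ contains the origin and has dimension at least $\dim R-r=\lambda^2+g$. The complement of $Q^\circ$ is also a cone. So Propositions \ref{P-stable} and \ref{P-dimension} give $\dim Q=\lambda^2+g$ and the stated codimensions. Reducedness and normality follow from Serre's criteria, and they pass to $C$.
\end{proof}
\end{corollary}

\begin{proof}[Proof of Theorem \ref{T-locus}(3)]
The strictly semistable locus is the union of the images of the direct sum maps from $M_\sigma(\lambda')\times M_\sigma(\lambda'')$, for decompositions $\lambda=\lambda'+\lambda''$ into positively proportional classes. By Corollary \ref{C-lci}, it has a dense subset of points $A\oplus B$ such that $A,B,\fU A,\fU B$ are distinct stable objects. At such a point $Q=R$, and $C$ is the product of an affine space and the cone of $k\times k$ matrices of rank at most one, where $k=\lambda'\cdot\lambda''$. Since $\lambda^2\neq4$, one has $k\geq2$ and this cone is singular. The singular locus is closed, so we are done.
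\end{proof}

\subsection{The components}
In this subsection $\cD=\Db(S)$. By Subsection \ref{ss-general}, the semigroup $\Lambda^+$ consists exactly of the classes of non-zero $\sigma_\cD$-semistable objects of the given phase.

\begin{proposition}\label{P-connected}
Consider $w\in\Lambda^+$. Then $M^{\st}_{\sigma_\cD}(w)$ is non-empty if and only if $w$ is $2$-connected. In that case it is smooth and irreducible of dimension $w^2+2$.

\begin{proof}
Suppose that $w$ is $2$-connected, and choose a polystable object of class $w$. Its cone $Q$ is the zero fiber of the moment map of a quiver with some dimension vector $\mathbf n$, and the symmetrized Euler form of the quiver is minus the Mukai pairing (see \cite{AS18}). By \cite[Theorem 1.2 and Corollary 5.7]{CB01}, this fiber contains a simple representation if $(\mathbf n',\mathbf n'')\leq-2$ for every decomposition $\mathbf n=\mathbf n'+\mathbf n''$ into non-zero dimension vectors. So stable objects exist by Proposition \ref{P-local}.

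Conversely, let $F$ be stable of class $w=w'+w''$, with $w',w''\in\Lambda^+$ and $k=\langle w',w''\rangle\leq1$. A semistable object of class $w'$ has smaller mass than $F$, so $F$ is not one of its stable factors. Hence $\langle w,w'\rangle\geq0$. This gives $w'^2\geq-k$, so $w'^2\geq0$ by parity, and likewise $w''^2\geq0$. Both vectors lie in the hyperbolic lattice $\forg^{-1}(\bq\lambda)$ and pair positively with $\sfinf(\lambda)$. Therefore $k\geq0$ and $w'^2w''^2\leq k^2$, and we may assume $w'^2=0$.

If $k=0$, then $w$ is isotropic and not primitive. Such a class has no stable objects for a generic stability condition \cite[Lemma 7.2]{BM14a}. If $k=1$, then $w^2>0$ and $\langle w,w'\rangle=1$. In this case $\sigma_\cD$ lies on the wall defined by $\bz w'+\bz w''$, which is totally semistable for the primitive class $w$ by \cite[Theorem 5.7]{BM14b}. Both cases contradict the fact that $F$ remains stable near $\sigma_\cD$.

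Finally, $M^{\st}_{\sigma_\cD}(w)$ is open in the moduli space for a nearby generic stability condition, which is irreducible by \cite[Theorem 1.3]{BM14a}.
\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T-locus}(2)]
There are finitely many $w$ with $\forg(w)=\lambda$ and $w^2\geq-2$. Let $B_w$ be the intersection of $M^{\st}_\sigma(\lambda)$ with the image of the proper space $M_{\sigma_\cD}(w)$. These closed sets cover the singular locus of $M^{\st}_\sigma(\lambda)$, which is smooth by part (1). A fixed stable object has exactly the two linearizations $F$ and $\Pi F$. So $B_w=B_{\tau w}$, and otherwise the sets are disjoint.

The set $B_w$ is the image of the non-fixed locus in $M^{\st}_{\sigma_\cD}(w)$. This locus is dense. Indeed, fixed stable objects occur only if $w=\sfinf(\lambda/2)$, and then they depend on $(\lambda/2)^2+1=w^2/2+1$ parameters. The claim now follows from Proposition \ref{P-connected}, because a bijective morphism of smooth varieties is an isomorphism.
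\end{proof}

If $\lambda$ is primitive, a vector over $\lambda$ has no decomposition in $\Lambda^+$. So the singular locus is a disjoint union of points, K3 surfaces and irreducible symplectic manifolds, with one component for each set $\{w,\tau w\}$ such that $\forg(w)=\lambda$ and $w^2\geq-2$.

\subsection{The small classes and examples}\label{ss-small}
Let $H$ be the polarization of $S$. We use the formulas of \cite[Subsections 5.3 and 6.3]{Liu24}, which read
\begin{align*}
\forg(p,\Delta,q)&=(2q+\Delta\cdot H)\mu_1-(p+q+\Delta\cdot H)\mu_2&&\text{if }H^2=4,\\
\forg(p,\Delta,q)&=(q-p)\kappa_1+(2p+2q+\Delta\cdot H)\kappa_2&&\text{if }H^2=10,
\end{align*}
where $\kappa_1,\kappa_2$ is an orthonormal basis.

\begin{proof}[Proof of Theorem \ref{T-main}(2)--(4)]
Suppose that $\lambda^2=4$, and put $w=\sfinf(\lambda/2)$. By Corollary \ref{C-lci}, the fixed stable objects of class $w$ form a non-empty surface inside the smooth fourfold $M^{\st}_{\sigma_\cD}(w)$. Any other point of this fourfold gives a point of $M_\sigma(\lambda)$ with $m=2$, which is not normal.

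If $\lambda^2\leq2$, all semistable objects are stable. By Proposition \ref{P-stable} and its proof, $(w^2,m)$ is $(-2,3)$ for $\lambda^2=1$, and it is $(-2,4)$ or $(0,2)$ for $\lambda^2=2$. It remains to decide when an isotropic vector lies over a class of square $2$. The four such classes are congruent modulo $2$, and $4w^2=2\lambda^2+(w-\tau w)^2$. By adding inflated classes to $w$, it is enough to consider one of them.

For a quartic double solid, $(1,0,0)$ lies over $-\mu_2$. For a special Gushel--Mukai threefold, an isotropic vector over $\kappa_1+\kappa_2$ is $(p,\Delta,p+1)$ with $\Delta\cdot H=-4p-1$ and $\Delta^2=2p(p+1)$. The Hodge index theorem gives $p=0,-1,-2$ or $-3$. Accordingly, the class $D=-\Delta$, $\Delta$, $H-\Delta$ or $\Delta-H$ has $D^2=0$ and $D\cdot H\in\{1,3\}$. Then $h^0(D)h^0(H-D)\geq8>h^0(H)$, which is impossible as $S$ is Brill--Noether general.
\end{proof}

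\begin{example}
Let $S$ be a quartic of Picard rank one. The kernel of $\forg$ is spanned by $\xi=(2,-H,2)$.

For $\lambda=-2k\mu_1$, the semigroup $\Lambda^+$ is generated by $u=(1,0,-1)$ and $u\pm\xi$, and the vectors over $\lambda$ are $ku+j\xi$. For $k=1$, the values $j=0,\pm1$ give the fourfold and the point of \cite[Theorem 1.3]{Liu24}. For $k\geq2$, the vector is $2$-connected exactly when $|j|\leq k/2$. So the singular locus of $M^{\st}_\sigma(\lambda)$ has $\lfloor k/2\rfloor+1$ components, of dimensions $2k^2-4j^2+2$.

For primitive $\lambda$, the moduli space is smooth if $\lambda^2$ is odd. If $\lambda^2$ is even, the singular locus has one component of dimension $\lambda^2/2+2-j^2$ for each odd $j>0$ making this number non-negative.
\end{example}

\begin{example}
Let $S$ have degree $10$ and Picard rank one, so that the kernel of $\forg$ is spanned by $(5,-2H,5)$. For primitive $\lambda=a\kappa_1+b\kappa_2$, the moduli space is smooth if $b$ is odd. If $b$ is even, the singular locus has one component of dimension $(\lambda^2+4-5j^2)/2$ for each odd $j>0$ making this number non-negative.
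\end{example}

\section{Terminal singularities}\label{S-terminal}
In this section we assume $\lambda^2\geq5$ and prove Theorem \ref{T-main}(1). We keep the notation of Subsection \ref{ss-local}. Weights refer to the scaling action on $R$, for which linear functions have weight one.

\subsection{The canonical form}
Consider the linear space
$$R_0=\{x\in R^G\mid x\circ y+y\circ x=0\text{ for all }y\in R\},$$
and choose a $G$-invariant complement $R'$. Translation by $R_0$ does not change $x\circ x$, so
$$Q=R_0\times Q'\quad\text{and}\quad C=R_0\times C',\qquad\text{where }Q'=Q\cap R'\text{ and }C'=Q'\git G.$$
We denote the vertex of $C'$ by $o$, and put $\lambda_i=[A_i]$.

\begin{proposition}\label{P-form}
The variety $C'$ is normal, and its canonical sheaf is generated by a homogeneous form of weight
$$a=\lambda^2+g-r-\dim R_0\ \geq\ \lambda^2-\sum_i\lambda_i^2.$$

\begin{proof}
By Corollary \ref{C-lci}, the cone $Q$ is a normal complete intersection, and in particular irreducible. The Poincar\'e residue is a generator of $\omega_Q$ of weight $\dim R-2r=\lambda^2+g-r$. The numbers $\ext^1(A_i,A_j)$ and $\ext^2(A_i,A_j)$ are symmetric in $i$ and $j$. So $G$ acts trivially on $\det R$ and on $\det\Ext^2(E,E)$, and the generator is invariant.

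The set $Q^\circ$ is a principal $G/\Gm$-bundle over a smooth open set $C^\circ\subset C$. Contracting with a basis of the Lie algebra of $G/\Gm$ gives a nowhere vanishing top form on $C^\circ$ of the same weight. Every fiber of $Q\to C$ has dimension at least $g-1$, so the complement of $C^\circ$ has codimension at least $2$. Thus the form generates $\omega_C$. Removing the factor $R_0$ lowers the weight by $\dim R_0$.

For the inequality, write an element of $R_0$ as $(x_i)$ with $x_i\in\Ext^1(A_i,A_i)$, and put $n_i=\dim V_i$. There are three kinds of indices.
\begin{itemize}
\item If $\fU A_i$ is not a factor of $E$, then $i$ contributes $n_i^2\geq1$ to $g-r$ and at most $\lambda_i^2+1$ to $\dim R_0$.
\item If $\fU A_i\cong A_j$ with $j\neq i$, then the pair contributes $(n_i-n_j)^2\geq0$ to $g-r$. By Serre duality, the equations $x_j\circ y+y\circ x_i=0$ for $y\in\Ext^1(A_i,A_j)$ determine $x_j$ from $x_i$. So the pair contributes at most $\lambda_i^2+1\leq\lambda_i^2+\lambda_j^2$ to $\dim R_0$.
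\item If $\fU A_i\cong A_i$, then $i$ contributes $0$ to $g-r$. The element $x_i$ lies in the radical described in Proposition \ref{P-stable}, which has dimension $\lambda_i^2+2-m\leq\lambda_i^2$.
\end{itemize}
Adding up gives $\dim R_0-(g-r)\leq\sum_i\lambda_i^2$.
\end{proof}
\end{proposition}

\subsection{Divisors over the vertex}
Let $D$ be a prime divisor over $C'$ with center $o$. Put
$$\gamma(D)=\min_f\frac{\ord_D(f)}{\deg f},$$
where $f$ runs over the non-zero homogeneous functions of positive degree on $C'$. The minimum is attained on any set of homogeneous generators of the coordinate ring.

\begin{lemma}\label{L-cone}
Suppose that $C'\setminus\{o\}$ has canonical singularities. Then the log discrepancy of $D$ is at least $a\gamma(D)$.

\begin{proof}
Let $\omega$ be the generator of weight $a$, so that the log discrepancy is $\ord_D(\omega)+1$. Choose $f$ attaining the minimum and put $T=\{f=1\}$. The action map $\Gm\times T\to\{f\neq0\}$ is finite \'etale. Hence $T$ has canonical singularities, and $\omega$ pulls back to
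$$t^a\,\frac{dt}{t}\wedge\eta$$
for a generator $\eta$ of $\omega_T$.

Extend $\ord_D$ to a valuation $v=\frac1e\ord_{D'}$ on the function field of a component of $\Gm\times T$, where $e$ is the ramification index. A homogeneous function $h$ pulls back to $t^{\deg h}\,h|_T$. Taking $h=f$ gives $v(t)=\gamma(D)>0$, and then $v(h|_T)\geq0$ for every $h$. Thus $D'$ has a center on $\ba^1\times T$.

The pair $(\ba^1\times T,\{0\}\times T)$ is log canonical, so $\frac{dt}{t}\wedge\eta$ has at most a simple pole along $D'$. The ramification formula now gives
\[e\,(\ord_D(\omega)+1)=\ord_{D'}(\omega)+1\geq e\,a\,\gamma(D).\qedhere\]
\end{proof}
\end{lemma}

The ring of invariants may need generators of high degree. The next lemma shows that $\gamma(D)$ is nevertheless not small.

\begin{lemma}\label{L-slope}
One has $\gamma(D)\geq1/s$.

\begin{proof}
Let $k$ be an algebraic closure of the function field of $D$. Embed $\bc(C')$ into $K=k(\!(t)\!)$ so that $\ord_t$ restricts to $\ord_D$, and put $\cO=k[\![t]\!]$. The generic fiber of $Q'\to C'$ is a torsor under $G/\Gm$. It has a $K$-point, by Hilbert's Theorem 90 and the vanishing of the Brauer group of $K$. This point is an absolutely simple representation of the quiver on a $K$-vector space $V$ of dimension $s$. Since $D$ has center $o$, every path of positive length has trace in $t\cO$.

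Let $P\subset\End(V)$ be the $\cO$-algebra spanned by all paths, including the trivial ones. By Burnside's theorem it contains a $K$-basis of $\End(V)$. All its elements have trace in $\cO$, so it lies in the $\cO$-span of the dual basis for the trace form. Hence $P$ is a finite $\cO$-module, and it preserves a lattice $L\subset V$.

The paths of positive length span a non-unital subalgebra of $\End(L/tL)$ on which the trace vanishes. In characteristic zero such an algebra is strictly triangular in some basis. So every path of length $s$ maps $L$ into $tL$.

Now let $c$ be a cycle of length $d$. Then $c^sL\subset t^dL$, so each eigenvalue of $c$ has valuation at least $d/s$. The same bound holds for the trace of $c$. These traces generate the coordinate ring of $C'$, and the lemma follows.
\end{proof}
\end{lemma}

\subsection{The induction}

\begin{theorem}\label{T-terminal}
The space $M_\sigma(\lambda)$ has terminal Gorenstein singularities.

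\begin{proof}
By Propositions \ref{P-local} and \ref{P-form}, it is normal and its canonical sheaf is invertible. Suppose that the closed set of non-terminal points is non-empty. Choose in it a polystable object $E$ for which $g+r$ is minimal. A quadric cone of rank at least $4$ is terminal, so $s\geq2$ by Proposition \ref{P-stable}.

We claim that $C'\setminus\{o\}$ is terminal. Let $z\in Q$ have closed orbit, and suppose that its image in $C$ is non-terminal and close to the vertex. It corresponds to a polystable object $E_z$ with $\Aut(E_z)=G_z$ and $\Ext^1(E_z,E_z)=T_zQ/T_z(Gz)$. By \eqref{E-ext},
$$\hom(E_z,E_z)=\dim G_z\leq g\quad\text{and}\quad\ext^2(E_z,E_z)=\dim T_zQ-g-\lambda^2\leq r.$$
By minimality, both are equalities. As $G$ is connected, this says that $z\in R^G$ and $T_zQ=R$, that is, $z\in R_0$. The non-terminal locus of $C$ is a cone, so it is contained in $R_0\times\{o\}$. This proves the claim.

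By Lemmas \ref{L-cone} and \ref{L-slope}, every divisor over $C'$ with center $o$ has log discrepancy at least $a/s$. Let $\nu_1,\dots,\nu_s$ be the classes of the stable factors of $E$, listed with multiplicity. Proposition \ref{P-form} gives
$$a\geq\sum_{i\neq j}\nu_i\cdot\nu_j\geq s(s-1).$$
Hence $a>s$ if $s\geq3$. If $s=2$, then $\nu_1\cdot\nu_2\geq2$ because $\lambda^2\neq4$, and so $a\geq4>s$. Therefore $C'$ is terminal, which contradicts the choice of $E$.

Terminal singularities are rational, hence Cohen--Macaulay. So $M_\sigma(\lambda)$ is Gorenstein.
\end{proof}
\end{theorem}

\subsection{Projectivity and crepant resolutions}
The next two statements complete the proof of Theorem \ref{T-main}. The first uses the reduction to the K3 cover suggested in \cite{PPZ26}.

\begin{proposition}
The space $M_\sigma(\lambda)$ is projective.

\begin{proof}
Put $v=\sfinf(\lambda)$ and $u=\sfinf(\lambda^\perp)$, where $\lambda^\perp\neq0$ is orthogonal to $\lambda$. The vector $u$ is orthogonal to every stable factor of a semistable object of class $v$. So its determinant line bundle descends to a line bundle $\ell$ on $M_{\sigma_\cD}(v)$. For a suitable sign of $u$, this is a positive multiple of the Bayer--Macr\`i class, which is positive on every curve \cite[Theorem 21.25]{BLMNPS21}.

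Let $Y$ be the moduli space of class $v$ for a nearby generic stability condition. It is a projective irreducible symplectic variety, and the Mukai homomorphism $v^\perp\to H^2(Y,\bz)$ is an isometry \cite{BM14a,PPZ22,PR24,Sac23}. The pullback of $\ell$ along $Y\to M_{\sigma_\cD}(v)$ is nef and has Beauville--Bogomolov square $u^2>0$. So it is big, and semiample by the base point free theorem. It follows that $\ell$ is ample on the Stein factorization of this map, and hence on its image.

The morphism $M_\sigma(\lambda)\to M_{\sigma_\cD}(v)$ induced by $\Inf$ is finite, since $\Forg(\Inf E)=E\oplus\fU E$. By Corollary \ref{C-lci}, it sends a dense set to stable objects. So it factors through the image of $Y$, and $\ell$ pulls back to an ample line bundle.
\end{proof}
\end{proposition}

\begin{proposition}
If $\lambda$ is primitive, then $M_\sigma(\lambda)$ is locally factorial. For any $\lambda$, if $M_\sigma(\lambda)$ is singular, then it has no crepant resolution.

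\begin{proof}
If $\lambda$ is primitive, then $\lambda^2\neq8$. By Proposition \ref{P-stable}, the moduli space is locally a hypersurface, singular in codimension at least $4$. So it is locally factorial by Grothendieck's theorem on complete intersections.

If $\lambda=k\lambda_0$ with $k\geq2$, take $E=A^{\oplus k}$ with $A$ stable and not fixed. This point is singular by Theorem \ref{T-locus}(3). Since $\Ext^2(E,E)=0$, we may take $W$ in Proposition \ref{P-local} to be smooth, with $G$ acting through $\PGL_k$. This group has no non-trivial characters, so an invariant divisor on $W$ has an invariant local equation at the fixed point. Therefore $W\git G$ is factorial at the corresponding point.

In both cases a singular moduli space has a singular point that is factorial in an \'etale chart. A crepant resolution of terminal singularities is small, so by van der Waerden's purity theorem it is an isomorphism over such a point. This is impossible.
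\end{proof}
\end{proposition}

\section{Birational geometry of the moduli spaces}\label{S-birational}
In this section we compute the canonical class. We then map the surface of lines of a quartic double solid into each moduli space with $\lambda^2\geq5$, and use it to recover the intermediate Jacobian.

\subsection{The canonical class}\label{ss-canonical}
A family of objects over a normal base defines a morphism to $J(X)$, by applying the Abel--Jacobi map to $c_2(E)-c_2(E_0)$ for a fixed object $E_0$ of the same class. For $\lambda^2\geq5$ the stack $\fM_\sigma(\lambda)$ is normal. So we obtain a morphism from the stack, which descends to $\AJ\colon M_\sigma(\lambda)\to J(X)$. Up to translation, these maps are additive in exact triangles.

\begin{proof}[Proof of Theorem \ref{T-canonical}]
Write $M=M_\sigma(\lambda)$, and let $\cF$ be the universal object on the stack. The pullback of $\omega_M$ agrees with the determinant of the relative $\RHom(\cF,\cF)$ over the non-fixed stable objects. By Corollary \ref{C-lci}, the two line bundles agree everywhere.

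A good moduli space morphism is universally closed. So every curve in $M$ is dominated by a smooth projective curve $\Gamma$ mapping to the stack. On $X\times\Gamma$ one has
$$\ch(\cF)=\ch(\lambda)+\psi+\ch(\lambda')\cdot[\mathrm{pt}],\qquad\psi\in H^3(X)\otimes H^1(\Gamma).$$
Here $\lambda'\in N(\cE)$, because the pushforward of $\cF$ to $X$ lies in $\cE$. Grothendieck--Riemann--Roch and the symmetry of $\chi$ on $N(\cE)$ give
$$K_M\cdot\Gamma=\chi(\lambda,\lambda')-\chi(\lambda',\lambda)+\int\psi^2=\int\psi^2.$$

Up to sign, $\psi$ is the map $H_1(\Gamma)\to H_1(J(X))=H^3(X)$ induced by $\AJ$. Let $x_i,y_i$ be the images of a symplectic basis of $H_1(\Gamma)$. Then $\int\psi^2=\pm2\sum_i x_i\cdot y_i=\pm2\AJ^*\Theta\cdot\Gamma$. The class $\psi$ is real, primitive and of type $(2,2)$ on the fourfold $X\times\Gamma$. So $\int\psi^2\geq0$ by the Hodge--Riemann relations, and we conclude that $K_M\equiv2\AJ^*\Theta$.

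On a projective variety with canonical singularities, a canonical divisor that is numerically equivalent to a semiample divisor is abundant by \cite{CKP12}, and hence semiample by \cite{Kaw85}. This applies to $M$. A general fiber of $\AJ$ is terminal, and its canonical divisor is the restriction of $K_M$. This restriction is semiample and numerically trivial, so it is torsion.
\end{proof}

\subsection{The surface of lines}
From now on $X$ is a quartic double solid. Its Hilbert scheme of lines $\Sigma$ is isomorphic to $M_\sigma(\mu_1)$ by \cite{PY22}, so it is a surface with at worst nodes. Let $\tilde\Sigma$ be the minimal resolution.

\begin{lemma}\label{L-lines}
The surface $\tilde\Sigma$ is connected. The Abel--Jacobi map induces an isomorphism $\Alb(\tilde\Sigma)\cong J(X)$ and an injection $H^2(J(X),\bq)\to H^2(\tilde\Sigma,\bq)$.

\begin{proof}
The surfaces $\Sigma$ all have the expected dimension, so they form a flat family over the space of smooth quartics. Nodes can be resolved simultaneously after a local finite base change. The assertions depend only on the topology of $\tilde\Sigma$ and on the cylinder map $H_1(\tilde\Sigma,\bz)\to H_3(X,\bz)$, so we may assume that $X$ is general.

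By Welters \cite{Wel81}, $\Sigma$ is then a smooth connected surface of general type with $\Alb(\Sigma)\cong J(X)$. The computation of Subsection \ref{ss-canonical} applies to it and gives $K_\Sigma\equiv2\AJ^*\Theta$. Hence the class $\AJ_*[\Sigma]\in H^{16}(J(X),\bq)$ is non-zero. It is invariant under monodromy.

Quartic double solids are the smooth hyperplane sections of $\bp(1,1,1,1,2)\subset\bp^{10}$. The vanishing cycles of a Lefschetz pencil are conjugate up to sign and span $H^3(X,\bq)$. So the monodromy is Zariski dense in the symplectic group \cite[Th\'eor\`eme 5.10]{Del74}. Thus $\AJ_*[\Sigma]$ is a non-zero multiple of $\Theta^8$, and the injectivity follows from the projection formula and the hard Lefschetz theorem.
\end{proof}
\end{lemma}

Call a class $\lambda$ \emph{good} if some dense open subset of $\Sigma$ carries a family of semistable objects of class $\lambda$ whose Abel--Jacobi map is that of the lines, up to sign and translation. The extension argument below is a variant of the one in \cite[Section 2]{LLPZ24}.

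\begin{lemma}\label{L-good}
Every class $\lambda\neq0$ with $\lambda^2\neq2$ is good.

\begin{proof}
The class $\mu_1$ is good. The other classes of square one are obtained from it by the shift and the autoequivalence $\mathsf L_{\cO_X}(-\otimes\cO_X(1))$. These functors preserve stable objects, and they change the Abel--Jacobi map by a sign and a translation. So all classes of square one are good.

Next suppose that $\lambda=\lambda_1+\lambda_2$, where $\lambda_1,\lambda_2$ are linearly independent and $\lambda_1\cdot\lambda_2>0$. Suppose also that each lattice point of the parallelogram they span, other than $\lambda_1$ and $\lambda_2$, lies on the diagonal $[0,\lambda]$. We claim that $\lambda$ is good if one of the $\lambda_i$ is.

Both $\lambda_i$ are primitive. Number them so that stable objects $A_i$ of these classes have phases $\phi_1<\phi_2<\phi_1+1$. Then $\ext^1(A_2,A_1)\geq\lambda_1\cdot\lambda_2>0$. Let $A_1\to E\to A_2$ be a non-split extension, and assume that $E$ is not semistable. Its Harder--Narasimhan factors have phases in $[\phi_1,\phi_2]$. So the class of the first factor $B$ lies in the parallelogram, strictly on the side of $\lambda_2$, and hence equals $\lambda_2$. Since $\Hom(B,A_1)=0$, the map $B\to A_2$ is an isomorphism and splits the extension. This contradiction shows that $E$ is semistable. To prove the claim, fix one of the $A_i$, let the other vary over an open subset of $\Sigma$, and choose a nowhere vanishing extension class on a smaller open subset.

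In a suitable orthonormal basis $\lambda=(p,q)$ with $p\geq q\geq0$. If $\lambda$ is primitive and $p>q\geq1$, then $q/p$ is the mediant of its two Farey neighbors in $[0,1]$. This gives a decomposition as in the claim, in which at least one summand differs from $(1,1)$. So $\lambda$ is good by induction on $p$. The claim also applies to $(2,2)=(2,1)+(0,1)$. Finally, adding a fixed direct summand of the same phase handles all the remaining non-primitive classes.
\end{proof}
\end{lemma}

\subsection{The birational Torelli theorem}\label{ss-torelli}

\begin{proof}[Proof of Theorem \ref{T-torelli}]
By Lemma \ref{L-good}, there is a morphism $\iota\colon\hat\Sigma\to M$ from a smooth projective model of $\Sigma$ to a component $M$ of $M_\sigma(\lambda)$, such that $\AJ\circ\iota$ is the Abel--Jacobi map of lines up to sign and translation. Lemma \ref{L-lines} also holds for $\hat\Sigma$.

Let $\varphi\colon M\dashrightarrow M'$ be the given birational map to a component of $M_{\sigma'}(\lambda')$. Since $M$ has rational singularities, the rational map $f=\AJ'\circ\varphi$ to the abelian variety $J(X')$ is a morphism. Both $M$ and $M'$ are projective and terminal with nef canonical divisor. By the negativity lemma \cite[Lemma 3.39]{KM98}, their canonical divisors have the same pullback to a common resolution. Theorem \ref{T-canonical} therefore gives
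$$\AJ^*\Theta\equiv f^*\Theta'\quad\text{on }M.$$

As $\AJ\circ\iota$ is an Albanese map, there is a homomorphism $\alpha\colon J(X)\to J(X')$ with $f\circ\iota=\alpha\circ\AJ\circ\iota$ up to translation. The class $\alpha^*\Theta'-\Theta$ vanishes in $H^2(\hat\Sigma,\bq)$, so it is zero by Lemma \ref{L-lines}. Both abelian varieties have dimension $10$ and both polarizations are principal. Hence $\alpha$ is an isomorphism of principally polarized abelian varieties.

By the Torelli theorem of Voisin and Debarre \cite{Voi88,Deb90}, a smooth quartic double solid is determined by its principally polarized intermediate Jacobian. So $X\cong X'$.
\end{proof}

\begin{thebibliography}{BLMNPS21}

\bibitem[AHR20]{AHR20} J. Alper, J. Hall, D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020).

\bibitem[APR22]{APR22} M. Altavilla, M. Petkovi\'c, F. Rota, \emph{Moduli spaces on the Kuznetsov component of Fano threefolds of index 2}, \'Epijournal G\'eom. Alg\'ebrique 6 (2022).

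\bibitem[AS18]{AS18} E. Arbarello, G. Sacc\`a, \emph{Singularities of moduli spaces of sheaves on K3 surfaces and Nakajima quiver varieties}, Adv. Math. 329 (2018).

\bibitem[BLMNPS21]{BLMNPS21} A. Bayer, M. Lahoz, E. Macr\`i, H. Nuer, A. Perry, P. Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).

\bibitem[BM14a]{BM14a} A. Bayer, E. Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014).

\bibitem[BM14b]{BM14b} A. Bayer, E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).

\bibitem[Bud21]{Bud21} N. Budur, \emph{Rational singularities, quiver moment maps, and representations of surface groups}, Int. Math. Res. Not. (2021).

\bibitem[CB01]{CB01} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001).

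\bibitem[CB03]{CB03} W. Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003).

\bibitem[CKP12]{CKP12} F. Campana, V. Koziarz, M. P\u{a}un, \emph{Numerical character of the effectivity of adjoint line bundles}, Ann. Inst. Fourier 62 (2012).

\bibitem[CPZ24]{CPZ24} H. Chen, L. Pertusi, X. Zhao, \emph{Some remarks about deformation theory and formality conjecture}, arXiv:2402.06579.

\bibitem[Deb90]{Deb90} O. Debarre, \emph{Sur le th\'eor\`eme de Torelli pour les solides doubles quartiques}, Compositio Math. 73 (1990).

\bibitem[Del74]{Del74} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES 43 (1974).

\bibitem[Kaw85]{Kaw85} Y. Kawamata, \emph{Pluricanonical systems on minimal algebraic varieties}, Invent. Math. 79 (1985).

\bibitem[KLS06]{KLS06} D. Kaledin, M. Lehn, C. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006).

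\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LBP90]{LBP90} L. Le Bruyn, C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990).

\bibitem[Liu24]{Liu24} Z. Liu, \emph{On two families of Enriques categories over K3 surfaces}, arXiv preprint, December 2024.

\bibitem[LLPZ24]{LLPZ24} C. Li, Y. Lin, L. Pertusi, X. Zhao, \emph{Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds}, arXiv:2406.09124.

\bibitem[Nu16]{Nu16} H. Nuer, \emph{Projectivity and birational geometry of Bridgeland moduli spaces on an Enriques surface}, Proc. Lond. Math. Soc. 113 (2016).

\bibitem[PPZ22]{PPZ22} A. Perry, L. Pertusi, X. Zhao, \emph{Stability conditions and moduli spaces for Kuznetsov components of Gushel--Mukai varieties}, Geom. Topol. 26 (2022).

\bibitem[PPZ26]{PPZ26} A. Perry, L. Pertusi, X. Zhao, \emph{Moduli spaces of stable objects in Enriques categories}, arXiv:2305.10702.

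\bibitem[PR24]{PR24} A. Perego, A. Rapagnetta, \emph{The second integral cohomology of moduli spaces of sheaves on K3 and Abelian surfaces}, Adv. Math. 440 (2024).

\bibitem[PY22]{PY22} L. Pertusi, S. Yang, \emph{Some remarks on Fano threefolds of index two and stability conditions}, Int. Math. Res. Not. (2022).

\bibitem[Sac23]{Sac23} G. Sacc\`a, \emph{Moduli spaces on Kuznetsov components are irreducible symplectic varieties}, arXiv:2304.02609.

\bibitem[Voi88]{Voi88} C. Voisin, \emph{Sur la jacobienne interm\'ediaire du double solide d'indice deux}, Duke Math. J. 57 (1988).

\bibitem[Wel81]{Wel81} G. E. Welters, \emph{Abel--Jacobi isogenies for certain types of Fano threefolds}, Mathematical Centre Tracts 141, Amsterdam, 1981.

\bibitem[Yam13]{Yam13} K. Yamada, \emph{Singularities and Kodaira dimension of moduli scheme of stable sheaves on Enriques surfaces}, Kyoto J. Math. 53 (2013).

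\bibitem[Yos18]{Yos18} K. Yoshioka, \emph{Moduli spaces of stable sheaves on Enriques surfaces}, Kyoto J. Math. 58 (2018).

\end{thebibliography}

\end{document}
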